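\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Rigidity for intermediate curvature by deformation]
{A deformation proof of rigidity for non-negative intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chu, Kwong and Lee proved a splitting theorem for compact manifolds of
dimension at most $5$ that have non-negative $m$-intermediate curvature and map
to $M\times\mathbb T^m$ with non-zero degree. We give a short proof. One
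deformation of the metric shows that the Ricci curvature is non-negative, and
the splitting then follows from Bochner's theorem. No foliation is constructed
and no equality case of the slicing is analysed.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Schoen and Yau \cite{SY79} and of Gromov and Lawson \cite{GL}, a
torus carries no metric of positive scalar curvature. The step from this
obstruction to rigidity is short. If a metric of non-negative scalar curvature
on the torus were not Ricci flat, an argument of Bourguignon (see \cite{KW})
would deform it to one of positive scalar curvature. So it is Ricci flat, and
then flat by Bochner's theorem.

Brendle, Hirsch and Johne \cite{BHJ} extended the obstruction to the following
curvature condition, which concerns the Ricci curvature for $m=1$ and the scalar
curvature for $m=n-1$.

\begin{defn}
Let $1\le m\le n-1$. A Riemannian manifold $(N^n,g)$ has non-negative
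$m$-intermediate curvature, written $\mathcal C_m\ge0$, if
\[
\mathcal C_m(e_1,\dots,e_m)=\sum_{i=1}^m\sum_{j=i+1}^n\Rm(e_i,e_j,e_i,e_j)\ge0
\]
for every orthonormal basis $e_1,\dots,e_n$ of every tangent space.
\end{defn}

They showed by weighted minimal slicing that $M^{n-m}\times\mathbb T^m$ has no
metric with $\mathcal C_m>0$ when $n\le7$. The corresponding rigidity is due to
Chu, Kwong and Lee \cite{CKL} for $n\le5$. Xu \cite{Xu} refined their argument
to reach $n=6$, and found counterexamples for $n=7$ and $m=3,4$. Our purpose is
to give a simpler proof of the theorem of \cite{CKL}. It applies without change
to all $n\le7$, apart from Xu's two exceptions. In what follows, compact
manifolds are connected, oriented and without boundary, and $R$ denotes scalar
curvature.

\begin{thm}\label{main}
Let $1\le m\le n-1$, and let either $n\le6$, or $n=7$ and $m\ne3,4$. Let
$(N^n,g)$ be a compact manifold with $\mathcal C_m\ge0$ that admits a map
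$f:N\to M^{n-m}\times\mathbb T^m$ of non-zero degree, where $M$ is compact. Then
$\Ric(g)\ge0$, and $(N,g)$ is isometrically covered by a Riemannian product
$X^{n-m}\times\mathbb R^m$ with $X$ compact and $\Ric(g_X)\ge0$. If moreover
$R_N\equiv0$, then $g$ and $g_X$ are Ricci flat.
\end{thm}

As observed in \cite{CKL}, this excludes quasi-positive curvature.

\begin{cor}\label{quasi}
In the situation of Theorem~\ref{main}, there is no point of $N$ at which
$\mathcal C_m$ is positive on all orthonormal frames.
\end{cor}

The proof in \cite{CKL} first traces equality through the estimates of
\cite{BHJ}. Following \cite{BBN,Zhu}, it then foliates a neighbourhood of the
bottom slice, shows by a second variational problem that the leaves are
minimizing, extends the local splitting by continuity, and repeats this for each
higher slice. Related rigidity theorems of Chen and Hong \cite{CH1,CH2} also
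split one slice at a time, using spectral splitting theorems or limits of
minimizers for locally perturbed metrics.

We return instead to Bourguignon's idea, but we do not try to make
$\mathcal C_m$ positive. If $\Ric(g)$ has a negative direction, stretching $g$
in that direction raises the scalar curvature, up to a Laplacian. We slice the
\emph{stretched} metric $m-1$ times, which passes this gain to a submanifold
$\Sigma^{n-m+1}$ with $b_1(\Sigma)>0$. The hypothesis $\mathcal C_m\ge0$ is
applied only to the \emph{original} metric. It turns the gain into spectral
positivity of the original Ricci curvature of $\Sigma$, and this contradicts
$b_1(\Sigma)>0$. The estimates are uniform in $\Sigma$, so no limit of slices is
needed. Apart from standard formulas and linear elliptic theory, we quote only
the existence and regularity of area-minimizing hypersurfaces. In particular, no
result of \cite{BHJ} or \cite{CKL} is assumed.

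Section~2 proves two inequalities that hold for every metric. Section~3 compares
the stretched metric with the original one along a submanifold. Section~4
contains the proofs of Theorem~\ref{main} and Corollary~\ref{quasi}.

\section{Slicing and Bochner inequalities}

The material of this section is essentially known. Lemma~\ref{step} is the
Schoen--Yau rearrangement \cite{SY79,SY17}, written for a weighted scalar
curvature as in \cite{BH}. Proposition~\ref{slicing} is a variant of the
estimates in \cite[Section 3]{BHJ} that allows an initial weight.
Lemma~\ref{bochner} is due to Bour and Carron \cite{BC}. The idea of stopping
after $m-1$ slices, at a spectral Ricci bound, appears in \cite{ShenYe,Xu} for
$m=2$ and in \cite{CH1} in general.

In Sections 2 and 3 we assume $m\ge2$, and we put
\[
k=n-m,\qquad t=m-\tfrac12,\qquad \gamma=\frac{2t}{t+1}.
\]
Under the hypotheses of Theorem~\ref{main}, either $k\le2$, or $k=3$ and
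$t\le\frac52$, or $k\in\{4,5\}$ and $t=\frac32$. In each case
\begin{equation}\label{dim}
\frac2k+\frac1t>1.
\end{equation}

For $s>0$, a function $\psi$ on a Riemannian manifold $P$, and a scalar- or
vector-valued symmetric bilinear form $B$, define
\[
S_s(P,\psi)=R_P-2\Delta_P\psi-\Big(1+\frac1s\Big)|\nabla_P\psi|^2,
\qquad Q_s(B)=|B|^2+\frac1s|\tr B|^2 .
\]
The algebra rests on the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\frac{|a+b|^2}{s+1}\le|a|^2+\frac{|b|^2}{s}.
\end{equation}
Taking $a=-B(e,e)$ and $b=\tr B$ for a unit vector $e$, we obtain
\begin{equation}\label{restrict}
Q_{s+1}(B|_{e^\perp})\le Q_s(B).
\end{equation}

\begin{lma}\label{step}
Let $\Sigma\subset P$ be a compact two-sided hypersurface with second
fundamental form $A$, which is a stable critical point of
$\int_\Sigma e^\psi\,d\mu$. Then there is $\psi'\in C^\infty(\Sigma)$ such that
\[
S_{s+1}(\Sigma,\psi')\ge S_s(P,\psi)+Q_s(A)\quad\text{on }\Sigma .
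\]
\end{lma}

\begin{proof}
Let $\nu$ be a unit normal and $H=\Div_\Sigma\nu$. The first variation gives
$H=-\partial_\nu\psi$. By stability, a positive first eigenfunction $e^w$ of the
weighted Jacobi operator satisfies
\[
-\Delta_\Sigma w-|\nabla_\Sigma w|^2
-\langle\nabla_\Sigma\psi,\nabla_\Sigma w\rangle
\ge|A|^2+\Ric_P(\nu,\nu)-\nabla_P^2\psi(\nu,\nu).
\]
Multiply by $2$ and insert the identities
\begin{align*}
2\Ric_P(\nu,\nu)&=R_P-R_\Sigma+H^2-|A|^2,\\
\nabla_P^2\psi(\nu,\nu)&=\Delta_P\psi-\Delta_\Sigma\psi+H^2,\\
|\nabla_P\psi|^2&=|\nabla_\Sigma\psi|^2+H^2 .
\end{align*}
With $\psi'=\psi+w$, the result is
\[
R_\Sigma-2\Delta_\Sigma\psi'-|\nabla_\Sigma\psi'|^2
\ge R_P-2\Delta_P\psi-|\nabla_P\psi|^2+|A|^2+|\nabla_\Sigma w|^2 .
\]
It remains to subtract the following case of \eqref{CS}:
\[
\frac{|\nabla_\Sigma\psi'|^2}{s+1}
\le|\nabla_\Sigma w|^2+\frac{|\nabla_P\psi|^2-H^2}{s}.\qedhere
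\]
\end{proof}

We use the following classical theorem \cite{FF,Federer}. In a compact
Riemannian manifold of dimension $3\le d\le7$, every non-zero integral homology
class of dimension $d-1$ contains an area minimizer, and this minimizer is a
finite sum, with integer multiplicities, of disjoint smooth compact embedded
oriented hypersurfaces. Multiplying the metric by $e^{2\psi/(d-1)}$ gives the
same statement for the weighted area $\int e^\psi d\mu$.

\begin{prop}\label{slicing}
Let $N^n$, $n\le7$, be compact with a map $f:N\to M^{n-m}\times\mathbb T^m$ of
non-zero degree. For any metric on $N$ and any $\psi_0\in C^\infty(N)$ there is
a compact submanifold $\Sigma^{k+1}\subset N$ with $b_1(\Sigma)>0$ such that
\[
\int_\Sigma\big(2\gamma|\nabla u|^2+R_\Sigma u^2\big)\,d\mu
\ge\int_\Sigma\big(S_{1/2}(N,\psi_0)+Q_{t-1}(\II)\big)u^2\,d\mu
\]
for all $u\in C^\infty(\Sigma)$. Here $\II$ is the vector-valued second
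fundamental form of $\Sigma$ in $N$.
\end{prop}

\begin{proof}
We may take $f$ smooth. Let $\omega_1,\dots,\omega_m$ and $\Omega$ be the
pull-backs under $f$ of the coordinate $1$-forms of
$\mathbb T^m=\mathbb R^m/\mathbb Z^m$ and of a volume form of $M$. We construct
compact submanifolds $N=\Sigma_0\supset\dots\supset\Sigma_{m-1}$ and functions
$\psi_j\in C^\infty(\Sigma_j)$ with
\begin{equation}\label{top}
\int_{\Sigma_j}\omega_{j+1}\wedge\dots\wedge\omega_m\wedge\Omega\ne0 .
\end{equation}
For $j=0$ this is the degree assumption. Given $\Sigma_j$ and $\psi_j$, minimize
$\int e^{\psi_j}d\mu$ in the homology class of $\Sigma_j$ that is Poincar\'e
dual to $[\omega_{j+1}]$. By \eqref{top}, the form
$\omega_{j+2}\wedge\dots\wedge\omega_m\wedge\Omega$ has non-zero integral over
some component $\Sigma_{j+1}$ of the minimizer. This component is two-sided and
stable, and Lemma~\ref{step} with $s=j+\frac12$ provides $\psi_{j+1}$.

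Let $\II_j$ be the second fundamental form of $\Sigma_j$ in $N$. We claim that
\begin{equation}\label{ind}
S_{j+1/2}(\Sigma_j,\psi_j)\ge S_{1/2}(N,\psi_0)+Q_{j-1/2}(\II_j)
\qquad(1\le j\le m-1).
\end{equation}
For $j=1$ this is Lemma~\ref{step}. For $j\ge1$, the form $\II_{j+1}$ is the
orthogonal sum of $\II_j|_{T\Sigma_{j+1}}$ and the second fundamental form $A$
of $\Sigma_{j+1}$ in $\Sigma_j$. So \eqref{restrict} gives
\[
Q_{j+1/2}(\II_{j+1})\le Q_{j-1/2}(\II_j)+Q_{j+1/2}(A),
\]
and Lemma~\ref{step} completes the induction.

Take $\Sigma=\Sigma_{m-1}$ and $\psi=\psi_{m-1}$. By \eqref{top}, $\omega_m$ is
not exact on $\Sigma$, so $b_1(\Sigma)>0$. Integration by parts yields
\begin{align*}
\int_\Sigma\big(S_t(\Sigma,\psi)-R_\Sigma\big)u^2\,d\mu
&=\int_\Sigma\Big(4u\langle\nabla u,\nabla\psi\rangle
-\frac{t+1}{t}u^2|\nabla\psi|^2\Big)d\mu\\
&\le2\gamma\int_\Sigma|\nabla u|^2\,d\mu .
\end{align*}
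Together with \eqref{ind} for $j=m-1$, this proves the proposition.
\end{proof}

From now on, $r(x)$ denotes the smallest eigenvalue of $\Ric_\Sigma$ at $x$.

\begin{lma}\label{bochner}
Let $\Sigma^{k+1}$ be a compact Riemannian manifold and let $1-\frac1k<p\le1$.
If there is $\delta>0$ such that
\[
\int_\Sigma\Big(\frac1p|\nabla u|^2+ru^2\Big)d\mu\ge\delta\int_\Sigma u^2\,d\mu
\quad\text{for all }u\in C^\infty(\Sigma),
\]
then $b_1(\Sigma)=0$.
\end{lma}

\begin{proof}
Let $\beta$ be a harmonic $1$-form and put $v=(|\beta|^2+\eta)^{1/2}$ with
$\eta>0$. Since $\nabla\beta$ is symmetric and trace free,
$|\nabla v|^2\le\|\nabla\beta\|_{\mathrm{op}}^2\le\frac{k}{k+1}|\nabla\beta|^2$.
Bochner's formula therefore gives
\[
v\Delta v=|\nabla\beta|^2-|\nabla v|^2+\Ric_\Sigma(\beta,\beta)
\ge\frac1k|\nabla v|^2+r(v^2-\eta).
\]
Hence $u=v^p$ satisfies
\[
\frac1p\,u\Delta u=v^{2p-2}\big(v\Delta v+(p-1)|\nabla v|^2\big)
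\ge ru^2-\eta^p|r| .
\]
Integrating and using the hypothesis, we get
$\delta\int_\Sigma|\beta|^{2p}d\mu\le\eta^p\int_\Sigma|r|\,d\mu$. Letting
$\eta\to0$ shows that $\beta=0$.
\end{proof}

\section{Stretching the metric under $\mathcal C_m\ge0$}

In this section $(N,g)$ is as in Theorem~\ref{main} and $\Sigma^{k+1}\subset N$
is an arbitrary compact submanifold. We abbreviate $Q=Q_{t-1}(\II)$, so that
$Q\ge|\II|^2$. The curvature hypothesis enters only through the next lemma.

\begin{lma}\label{gauss}
There is a constant $\theta=\theta(n,m)<1$ such that
\[
R_\Sigma-R_N\le2r+\theta Q\quad\text{on }\Sigma .
\]
\end{lma}

\begin{proof}
Choose an orthonormal basis of $T_xN$ such that $e_m,\dots,e_n$ span
$T_x\Sigma$ and $\Ric_\Sigma(e_m,e_m)=r$. Let $B$ be the restriction of $\II$ to
the span of $e_{m+1},\dots,e_n$. By the Gauss equation,
\begin{align*}
R_\Sigma-2r&=\sum_{i,j>m}\Rm_\Sigma(e_i,e_j,e_i,e_j)\\
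&=R_N-2\,\mathcal C_m(e_1,\dots,e_m)+|\tr B|^2-|B|^2 .
\end{align*}
From $\mathcal C_m\ge0$, $|B|^2\ge\frac1k|\tr B|^2$ and \eqref{restrict} we get
\[
R_\Sigma-R_N-2r\le\Big(1-\frac1k\Big)|\tr B|^2,\qquad
Q\ge Q_t(B)\ge\Big(\frac1k+\frac1t\Big)|\tr B|^2 .
\]
So we may take $\theta=(1-\frac1k)/(\frac1k+\frac1t)$, which is less than $1$ by
\eqref{dim}.
\end{proof}

Fix a smooth $1$-form $\xi$ on $N$ and stretch the metric to
\[
\hat g=g+\e\,\xi\otimes\xi,\qquad 0<\e\le1 .
\]
Quantities with a hat are computed with $\hat g$, and all others with $g$. The
constants $C$ and $\e_0$ below, and those implicit in $O(\cdot)$, depend only on
$(N,g)$, $m$ and $\xi$. In particular they do not depend on $\Sigma$ or $\e$.
The next proposition says that, after integration, the bound
$R_\Sigma-R_N-Q\le2r$ survives the stretching at the cost of a small gradient
term and a constant of size $o(\e)$.

\begin{prop}\label{stretch}
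There is $\e_0>0$ such that for $\e\le\e_0$ and all $u\in C^\infty(\Sigma)$,
\[
\int_\Sigma\big(\hat R_\Sigma-R_N-\hat Q\big)u^2\,d\hat\mu
\le\int_\Sigma\big(2ru^2+C\e^{1/2}|\nabla u|^2+C\e^{3/2}u^2\big)\,d\mu .
\]
\end{prop}

\begin{proof}
We measure errors by the function $E=\e^{1/2}(\e+Q)$.

Let $D=\hat\nabla-\nabla$ be the difference of the two Levi-Civita connections
of $\Sigma$. The two connections of $N$ differ by $O(\e)$, so
\[
D+\widehat{\II}=\II+O(\e).
\]
The orthogonal projections $\hat\pi,\pi:T_xN\to T_x\Sigma$ also differ by
$O(\e)$. Applying $\hat\pi$ to the last equation gives
$D=(\hat\pi-\pi)\II+O(\e)$, and hence
\[
|D|+|\widehat{\II}-\II|\le C\e(1+|\II|).
\]
Since $\hat g-g=O(\e)$, it follows that
$|\hat Q-Q|\le C(\e^2+\e|\II|+\e|\II|^2)$. As $\e|\II|\le E$, we conclude that
\begin{equation}\label{errors}
|\hat Q-Q|+\e^{-1/2}|D|^2\le CE .
\end{equation}

The two Ricci tensors of $\Sigma$ are related by
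\[
\widehat{\Ric}_{ij}=\Ric_{ij}+\hat\nabla_lD^l_{ij}-\hat\nabla_iD^l_{lj}
-D^l_{lq}D^q_{ij}+D^l_{iq}D^q_{lj}.
\]
Contract with $u^2\hat g^{ij}$ and integrate by parts with respect to
$d\hat\mu$. The terms containing $D$ are then bounded by
$C\big(|D||u||\nabla u|+|D|^2u^2\big)$. By Young's inequality and
\eqref{errors},
\begin{equation}\label{first}
\begin{split}
\int_\Sigma\big(\hat R_\Sigma-R_N-\hat Q\big)u^2\,d\hat\mu
&\le\int_\Sigma\big(\tr_{\hat g}\Ric_\Sigma-R_N-Q\big)u^2\,d\hat\mu\\
&\quad+C\int_\Sigma\big(\e^{1/2}|\nabla u|^2+Eu^2\big)\,d\mu .
\end{split}
\end{equation}

Let $\zeta$ be the vector field on $\Sigma$ dual to $\xi|_{T\Sigma}$ and put
$J=(1+\e|\zeta|^2)^{1/2}$. On $\Sigma$ we have $d\hat\mu=J\,d\mu$ and
$\hat g^{ij}=g^{ij}-\e J^{-2}\zeta^i\zeta^j$. Because $\e>0$,
\[
\tr_{\hat g}\Ric_\Sigma=R_\Sigma-\e J^{-2}\Ric_\Sigma(\zeta,\zeta)
\le R_\Sigma-(1-J^{-2})\,r .
\]
Lemma~\ref{gauss} and $J\ge1$ now give
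\begin{equation}\label{key}
J\big(\tr_{\hat g}\Ric_\Sigma-R_N-Q\big)\le(J+J^{-1})\,r-(1-\theta)Q .
\end{equation}
The terms of first order in $\e$ cancel in the coefficient of $r$, since
\[
J+J^{-1}-2=(J-1)^2/J=O(\e^2).
\]
Moreover $|r|\le C(1+Q)$ by the Gauss equation. So the right side of \eqref{key}
is at most $2r-(1-\theta)Q+CE$. Insert this into \eqref{first}. The total error
$CE=C\e^{3/2}+C\e^{1/2}Q$ is at most $C\e^{3/2}+(1-\theta)Q$ once $\e$ is small,
and the proposition follows.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{quasi}}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $\Ric(g)\ge0$. For $m=1$ this is the hypothesis, so let
$m\ge2$ and suppose that $\Ric(g)$ has a negative eigenvalue at some point. Then
there is a $1$-form $\xi$, supported near that point, such that the mean value
of $\Ric_N(\xi,\xi)$ over $N$ is a negative number $-2c$. Put $h=\xi\otimes\xi$
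and $\hat g=g+\e h$. The first variation of scalar curvature is
\[
\hat R_N=R_N+\e\dot R+O(\e^2),\qquad
\dot R=\Div\Div h-\Delta\tr h-\Ric_N(\xi,\xi).
\]
Since $\dot R$ has mean value $2c$, we can solve $2\Delta\phi=\dot R-2c$ on $N$.
For small $\e$,
\[
S_{1/2}\big((N,\hat g),\e\phi\big)=R_N+2c\e+O(\e^2)\ge R_N+c\e .
\]
Apply Proposition~\ref{slicing} to $\hat g$ and $\psi_0=\e\phi$. We obtain a
submanifold $\Sigma^{k+1}$, depending on $\e$, with $b_1(\Sigma)>0$ and
\[
\int_\Sigma\Big(2\gamma|du|_{\hat g}^2
+\big(\hat R_\Sigma-R_N-\hat Q\big)u^2\Big)d\hat\mu
\ge c\e\int_\Sigma u^2\,d\hat\mu
\]
for all $u\in C^\infty(\Sigma)$. We have $|du|_{\hat g}\le|\nabla u|$ and
$d\mu\le d\hat\mu\le(1+C\e)\,d\mu$. So Proposition~\ref{stretch} turns this into
an inequality for the original metric:
\begin{equation}\label{final}
\int_\Sigma\Big(\big(2\gamma+C\e^{1/2}\big)|\nabla u|^2+2ru^2\Big)d\mu
\ge\big(c\e-C\e^{3/2}\big)\int_\Sigma u^2\,d\mu .
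\end{equation}
By \eqref{dim} and $t>1$, we can fix $p$ with
\[
1-\frac1k<p<\frac12+\frac1{2t}=\frac1\gamma<1 .
\]
Choose $\e$ so small that $2\gamma+C\e^{1/2}\le2/p$ and $c\e-C\e^{3/2}>0$. Then
\eqref{final} and Lemma~\ref{bochner} give $b_1(\Sigma)=0$, a contradiction.
Hence $\Ric(g)\ge0$.

The rest is classical. By Bochner's formula, the harmonic representatives
$\alpha_1,\dots,\alpha_m$ of the pull-backs of the standard generators of
$H^1(\mathbb T^m;\mathbb Z)$ are parallel. Since $\deg f\ne0$, the parallel form
$\alpha_1\wedge\dots\wedge\alpha_m$ is non-zero, so the $\alpha_i$ are linearly
independent at every point. They have integer periods and therefore integrate to
a submersion $N\to\mathbb T^m$. Let $X$ be a component of a fibre. It is a
compact manifold of dimension $n-m$.

Orthonormalize the vector fields dual to the $\alpha_i$. This gives parallel
fields $V_1,\dots,V_m$ normal to $X$, whose flows are commuting isometries that
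preserve each $V_i$. Hence
\[
X\times\mathbb R^m\to N,\qquad(x,y)\mapsto\exp_x\Big(\sum_{i=1}^my_iV_i(x)\Big)
\]
is a local isometry for the product metric. Its domain is complete, so it is a
Riemannian covering. In particular $\Ric(g_X)\ge0$. Finally, if $R_N\equiv0$,
the non-negative tensor $\Ric(g)$ has zero trace and so vanishes. Then
$\Ric(g_X)$ vanishes as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quasi}]
The fields $V_i$ are parallel, so $\mathcal C_m(V_1,\dots,V_m)=0$ at every point
of $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V. Bour and G. Carron, \emph{A sphere theorem for three dimensional
manifolds with integral pinched curvature}, Comm. Anal. Geom. \textbf{25}
(2017); arXiv:1408.7091.

\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of
area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18}
(2010), 821--830.

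\bibitem{BHJ} S. Brendle, S. Hirsch and F. Johne, \emph{A generalization of
Geroch's conjecture}, Comm. Pure Appl. Math. \textbf{77} (2024), 441--456.

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the
Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem{CH1} J. Chen and H. Hong, \emph{Intermediate curvature and splitting
theorem}, arXiv:2604.26529.

\bibitem{CH2} J. Chen and H. Hong, \emph{Homological $k$-systole in
$n$-manifolds with positive intermediate curvature}, arXiv:2601.12461.

\bibitem{CKL} J. Chu, K.-K. Kwong and M.-C. Lee, \emph{Rigidity on non-negative
intermediate curvature}, arXiv:2208.12240.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents},
Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the
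presence of a fundamental group. I}, Ann. of Math. (2) \textbf{111} (1980),
209--230.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Prescribing curvatures}, Proc.
Sympos. Pure Math. \textbf{27}, Part 2, Amer. Math. Soc., 1975, 309--319.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SY17} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and
minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem{ShenYe} Y. Shen and R. Ye, \emph{On stable minimal surfaces in
manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996),
109--116.

\bibitem{Xu} K. Xu, \emph{Dimension constraints in some problems involving
intermediate curvature}, Trans. Amer. Math. Soc. \textbf{378} (2025);
arXiv:2301.02730.

\bibitem{Zhu} J. Zhu, \emph{Rigidity of area-minimizing $2$-spheres in
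$n$-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc.
\textbf{148} (2020), 3479--3489.

\end{thebibliography}

\end{document}
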